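\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\H{{\mathbb H}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Sph{{\mathbb S}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{\partial}
\def\eps{\varepsilon}
\def\si{\sigma}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Hess}{Hess}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Scattering for NLS on hyperbolic manifolds]{Large data scattering for
nonlinear Schr\"odinger equations on hyperbolic manifolds with trapped
geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

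\begin{abstract}
We consider the defocusing nonlinear Schr\"odinger equation on a hyperbolic
manifold $\Gamma\backslash\H^n$ of positive injectivity radius, where $\Gamma$
preserves a proper totally geodesic subspace. The trapped set may be fractal,
with chaotic dynamics. If the critical exponent of $\Gamma$ is less than
$(n-1)/2$, we prove asymptotic completeness in $H^1$ for all
energy-subcritical powers, and in $L^2$ for all mass-subcritical powers. The
threshold $(n-1)/2$ cannot be raised. The main tool is a Morawetz inequality
whose weight is built from a ground state, and depends on the critical
exponent.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

We are concerned with the behavior as $t\to\pm\infty$ of large solutions to
\begin{equation}\label{eq:nls}
 i\d_tu+\Delta u=|u|^{2\si}u\quad;\quad u_{\mid t=0}=u_0,
\end{equation}
on a complete hyperbolic manifold $M=\Gamma\backslash\H^n$, $n\ge2$. Here
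$\Gamma$ is a discrete torsion-free group of isometries, and $\Delta$ is the
Laplace--Beltrami operator. We set $U(t)=e^{it\Delta}$ and
\[
 \rho=\frac{n-1}2\quad;\quad
 \delta=\inf\Big\{z>0\ :\ \sum_{\gamma\in\Gamma}e^{-z\,d(x,\gamma x)}<\infty\Big\}.
\]
The number $\delta$ is the critical exponent of $\Gamma$.

On $\H^n$ itself, every solution of finite energy scatters as soon as
$0<\si<2/(n-2)$ \cite{BCS,BCD,IS}. On a quotient, some geodesics no longer
escape to infinity. Burq, Guillarmou and Hassell \cite{BGH} showed that the
global Strichartz estimates survive this trapping when $\Gamma$ is convex
cocompact and $\delta<\rho$, and small solutions then scatter (see
\cite{FMM}). Large solutions require in addition a nonlinear \emph{a priori}
estimate of Morawetz type, and trapping is the classical obstacle to such
estimates. We have found no large data scattering result in the literature on
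a nontrivial quotient of $\H^n$, nor in any geometry with a fractal trapped
set.

We obtain such a result under the following assumptions:
\begin{itemize}
\item[(H1)] $\Gamma$ preserves a totally geodesic subspace $\H^k\subset\H^n$,
with $1\le k\le n-1$.
\item[(H2)] The injectivity radius of $M$ is positive.
\item[(H3)] $\delta<\rho$.
\end{itemize}
For a convex cocompact group, (H2) always holds, and (H1) means that the
convex core of $M$ has empty interior. Under (H1) and (H3),
\begin{equation}\label{eq:s}
 s:=\max\Big(\delta,\frac{k-1}2\Big)<\rho .
\end{equation}
Throughout the paper, $q$ and $p$ are given by
\[
 q=2\si+2\quad;\quad\frac2p=n\Big(\frac12-\frac1q\Big),
\]
and the energy is $E(u)=\|\nabla u\|_{L^2}^2+\frac1{\si+1}\|u\|_{L^q}^q$. Our
first result is asymptotic completeness in the energy space. No symmetry is
imposed on the solution.

\begin{theo}\label{theo:H1}
Assume {\rm(H1)--(H3)}, and let $0<\si<2/(n-2)$. For every $u_0\in H^1(M)$,
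the solution $u\in C(\R;H^1)\cap L^p_{\rm loc}(\R;W^{1,q})$ to
\eqref{eq:nls} satisfies
\begin{equation}\label{eq:mor}
 \int_\R\int_M|u|^{2\si+2}\le\frac{\si+1}{\si(\rho-s)}\,
 \|u_0\|_{L^2}\,E(u_0)^{1/2},
\end{equation}
and there exist $u_\pm\in H^1(M)$ such that
\[
 \|u(t)-U(t)u_\pm\|_{H^1}\to0\quad\text{as }t\to\pm\infty .
\]
The maps $u_0\mapsto u_\pm$ are bijections of $H^1(M)$.
\end{theo}

When $n=2$, the theorem applies to the hyperbolic cylinder. When $n=3$, it
applies to the Fuchsian group of any convex cocompact surface of infinite
area. If this group is not elementary, then $M$ has infinitely many closed
geodesics, and the trapped set in the unit tangent bundle is a fractal of
dimension $2\delta+1$ (see \cite{BGH}). When $n\ge2k$, (H3) follows from (H1),
since $\delta\le k-1$. The group of any closed hyperbolic $k$-manifold is then
allowed. We do not need $\Gamma$ to be finitely generated.

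For mass-subcritical powers, the energy need not be finite.

\begin{theo}\label{theo:L2}
Assume {\rm(H1)--(H3)}, and let $0<\si<2/n$. There is $C=C(M,\si)$ such that
for every $u_0\in L^2(M)$, the solution
$u\in C(\R;L^2)\cap L^p_{\rm loc}(\R;L^q)$ to \eqref{eq:nls} satisfies
\[
 \|u\|_{L^{2\si+2}(\R\times M)}\le C\left(1+\|u_0\|_{L^2}\right)^C,
\]
and there exist $u_\pm\in L^2(M)$ such that
\[
 \|u(t)-U(t)u_\pm\|_{L^2}\to0\quad\text{as }t\to\pm\infty .
\]
The maps $u_0\mapsto u_\pm$ are bijections of $L^2(M)$.
\end{theo}

The value $\rho$ in (H3) is optimal, as a standard variational argument shows.

\begin{prop}\label{prop:standing}
Let $M$ be convex cocompact and noncompact, with $\delta>\rho$, and let
$0<\si<2/(n-2)$. Then \eqref{eq:nls} has solutions $e^{-i\lambda t}\varphi$
with $\varphi\ne0$ arbitrarily small in $H^1(M)$. They do not scatter, even in
$L^2$.
\end{prop}

For instance, take for $\Gamma$ the group of a closed hyperbolic $k$-manifold,
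acting on $\H^n$. All finite energy solutions scatter if $n\ge2k$, while some
arbitrarily small ones do not if $k<n\le2k-2$.

The new ingredient is the weight in the Morawetz identity. On $\H^n$, Ionescu
and Staffilani \cite{IS} use a radial function $a$ with $\Delta a=1$. It is
convex, and the term $\Delta^2a$ vanishes. On $M$, the natural substitute is a
function of the distance to the totally geodesic submanifold
$N=\Gamma\backslash\H^k$. But then the solution to $\Delta a=1$ need not be
convex: it is not when $n=3$ and $k=2$. Moreover, by
Proposition~\ref{prop:standing}, any valid argument has to use the value of
$\delta$. We solve instead
\[
 \operatorname{div}(\Phi^2\nabla a)=\Phi^2,
\]
where $\Phi$ is a positive eigenfunction of $\Delta$ obtained by extending a
ground state of $N$. This weight is convex, and its gradient is bounded
precisely when $\delta<\rho$. The term $\Delta^2a$ no longer vanishes, but an
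exact identity shows that it is compensated by the Hessian term and the
spectral gap of $N$.

We do not treat the borderline case $\delta=\rho$, the critical powers, or
the groups which fail (H1). For the latter no suitable convex weight exists
(Appendix~\ref{sec:convex}), and we leave the problem open.

\begin{nota}
We write $A\lesssim B$ when $A\le CB$ with $C$ depending only on $M$, $\si$
and the fixed exponents. A prime on an exponent denotes its H\"older
conjugate. We set $\langle f,g\rangle=\int_Mf\bar g$, $F(u)=|u|^{2\si}u$ and
$\Lambda=(1-\Delta)^{1/2}$. For $\nu\ge0$,
\[
 \omega_\nu(t)=|t|^{-\nu}\ \text{ if }0<|t|\le1\quad;\quad
 \omega_\nu(t)=|t|^{-3/2}\ \text{ if }|t|\ge1 .
\]
\end{nota}

Section~\ref{sec:review} collects earlier work and the facts that we quote.
The linear estimates are proven in Section~\ref{sec:strichartz}, and the
Morawetz inequality in Section~\ref{sec:morawetz}. We deduce scattering in
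$H^1$ in Section~\ref{sec:H1}, and in $L^2$ in Section~\ref{sec:L2}. The
bijectivity statements are proven in Section~\ref{sec:wave}.
Appendix~\ref{sec:standing} contains the proof of
Proposition~\ref{prop:standing}, and Appendix~\ref{sec:convex} discusses (H1).

\section{A review of scattering theory on $\H^n$ and its quotients}
\label{sec:review}

\subsection{The hyperbolic space}
Banica, Carles and Staffilani \cite{BCS} observed, for radial functions, that
exponential volume growth enlarges the set of Strichartz pairs, so that no
power nonlinearity is long range. The radial assumption was removed by Anker
and Pierfelice \cite{AP}, and by Ionescu and Staffilani \cite{IS}. Asymptotic
completeness in $H^1$ was proven in \cite{BCS} and \cite{BCD} for radial data,
and in \cite{IS} in general. For the energy-critical power, see
\cite{IPS,ZZZ}. For the cubic equation below the energy space, see
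\cite{SY,Gavrus}.

We shall need the kernel $K_\zeta$ of $e^{\zeta\Delta}$ on $\H^n$, for
$\RE\zeta\ge0$ and $\zeta\ne0$ (see \cite[Section~3]{AP}). Let
$l=\lfloor n/2\rfloor$ and
\[
 g_\zeta(x)=\zeta^{-1/2}e^{-\rho^2\zeta}
 \Big(\frac{-1}{\sinh x}\,\d_x\Big)^le^{-x^2/4\zeta}
 =e^{-\rho^2\zeta-x^2/4\zeta}\sum_{j=1}^l\zeta^{-j-1/2}f_j(x),
\]
where $|f_j(x)|\lesssim(1+x)^je^{-lx}$. As a function of the distance $d$,
\[
 K_\zeta(d)=c_ng_\zeta(d)\ \ (n\text{ odd})\quad;\quad
 K_\zeta(d)=c_n\int_d^\infty
 \frac{g_\zeta(x)\sinh x\,dx}{\sqrt{\cosh x-\cosh d}}\ \ (n\text{ even}).
\]
Differentiate in $\zeta$ and take absolute values. The powers of $1+d$ are
absorbed by an arbitrarily small exponential loss, so for every $z<\rho$,
\begin{equation}\label{eq:crude}
 |K_\zeta(d)|+|\d_\zeta K_\zeta(d)|\le C_z\,\omega_{n+2}(|\zeta|)\,e^{-zd}.
\end{equation}
For small time, \cite[Proposition~3.1]{AP} gives the sharp power:
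\begin{equation}\label{eq:sharp}
 |K_{it}(d)|\le C_z|t|^{-n/2}e^{-zd},\quad 0<|t|\le1,\quad z<\rho .
\end{equation}

\subsection{Quotients}
Let $X=\Gamma\backslash\H^l$, let $\delta$ be the critical exponent of
$\Gamma$, and let $\lambda_0(X)$ be the bottom of the spectrum of $-\Delta$ on
$L^2(X)$. The theorem of Elstrodt, Patterson and Sullivan \cite{Sullivan}
states that
\begin{equation}\label{eq:EPS}
 \lambda_0(X)=z_0(l-1-z_0),\quad\text{where }
 z_0=\max\Big(\delta,\frac{l-1}2\Big).
\end{equation}
This is obvious if $l=1$. Under (H1), $\Gamma$ acts freely and properly on
$\H^k$, with the same critical exponent as on $\H^n$. With (H3), we get
\begin{equation}\label{eq:bottom}
 \lambda_0(N)=s(k-1-s)\quad;\quad\lambda_0(M)=\rho^2 .
\end{equation}

The Ricci curvature of $M$ is bounded below, so Bakry's theorem \cite{Bakry}
gives
\begin{equation}\label{eq:bakry}
 \|\Lambda f\|_{L^r}\simeq\|f\|_{L^r}+\|\nabla f\|_{L^r},\quad1<r<\infty .
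\end{equation}
Under (H2), the Sobolev embedding $H^1\subset L^q$ holds for $\si<2/(n-2)$.

\subsection{Large data and trapping}
The known large data results concern trapped sets with simple dynamics. Let us
mention the waveguide $\R^d\times\mathbb T$ \cite{TV}, Morawetz estimates for
waves on the Schwarzschild manifold \cite{BlueSoffer}, and sums of two
repulsive potentials \cite{Lafontaine}. Recently, Lafontaine and Laurent
\cite{LL} proved scattering for the critical wave equation outside two convex
obstacles, where one ray is trapped. Stronger trapping is allowed in
\cite{LS}, in the presence of a damping term. As in \cite{BlueSoffer} and
\cite{Lafontaine}, we use a multiplier adapted to the trapped set. The
multiplier method for Schr\"odinger equations goes back to Lin and Strauss
\cite{LinStrauss}.

\section{Strichartz inequalities and consequences}\label{sec:strichartz}

From now on, and until the appendices, we assume (H1)--(H3) and
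$0<\si<2/(n-2)$. In particular, $2<p<\infty$.

\subsection{Dispersive estimates}
As in \cite{BGH}, we sum the kernel over $\Gamma$. Since $\Gamma$ need not be
convex cocompact, we estimate the Poincar\'e series differently. Let $T_z$ be
the operator on $M$ with kernel
\[
 P_z(x,x')=\sum_{\gamma\in\Gamma}e^{-z\,d(x,\gamma x')}.
\]

\begin{lem}\label{lem:poincare}
There exists $z<\rho$ such that $T_z$ is bounded from $L^1$ to $L^\infty$, and
from $L^{q'}$ to $L^q$.
\end{lem}

\begin{proof}
Let $X$ and $z_0$ be as in \eqref{eq:EPS}, and let $z>z_0$. Then
$\lambda=z(l-1-z)<\lambda_0(X)$. The kernel of
$(-\Delta_X-\lambda)^{-1}=\int_0^\infty e^{\lambda t}e^{t\Delta_X}dt$ is the
sum over $\Gamma$ of the Green function of $\H^l$, and this function is at
least $c_ze^{-zd}$. So the analogue $T_z^X$ of $T_z$ is bounded on $L^2(X)$.

Take $X=N$ and $z>s$. Let $B,B'\subset N$ be the balls with centers $y,y'$ and
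a fixed radius less than the injectivity radius. By the triangle inequality,
\[
 P_z^N(y,y')\lesssim\langle T_z^N1_{B'},1_B\rangle\lesssim1 .
\]
The orthogonal projection from $\H^n$ to $\H^k$ commutes with $\Gamma$ and
does not increase distances. Hence $P_z$ is bounded on $M\times M$, that is,
$T_z:L^1\to L^\infty$ for $z>s$.

Taking $X=M$, we see that $T_z$ is bounded on $L^2(M)$ for $z>\rho$. Since
$|P_z|\le P_{\RE z}$, Stein's interpolation theorem yields
$T_z:L^{q'}\to L^q$ for
\[
 z>\Big(1-\frac2q\Big)s+\frac2q\,\rho .
\]
The right hand side lies between $s$ and $\rho$, and is less than $\rho$.
\end{proof}

\begin{prop}\label{prop:disp}
For $t\ne0$,
\[
 \|U(t)\|_{L^{q'}\to L^q}\lesssim\omega_{2/p}(t)\quad;\quad
 \|\Delta U(t)\|_{L^{q'}\to L^q}\lesssim\omega_{n+2}(t).
\]
\end{prop}

\begin{proof}
For $\zeta>0$, the kernel of $e^{\zeta\Delta}$ on $M$ is
$\sum_\gamma K_\zeta(d(x,\gamma x'))$. By \eqref{eq:crude} and
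Lemma~\ref{lem:poincare}, this identity extends to $\RE\zeta>0$ by
analyticity, and to $\zeta=it$ by dominated convergence. It may be
differentiated in $t$. The kernels of $U(t)$ and of
$\Delta U(t)=-i\d_tU(t)$ are thus $O(\omega_{n+2}(t)P_z)$. This proves the
second estimate, and the first one for $|t|\ge1$. For $|t|\le1$,
\eqref{eq:sharp} gives $\|U(t)\|_{L^1\to L^\infty}\lesssim|t|^{-n/2}$, and we
interpolate with the unitarity of $U(t)$.
\end{proof}

\subsection{Strichartz estimates}
Let $I_j=[j,j+1]$. For an interval $I$ and a Banach space $\mathcal B$, set
\[
 \|f\|_{\ell^2L^r(I;\mathcal B)}
 =\Big(\sum_{j\in\Z}\|f\|_{L^r(I\cap I_j;\mathcal B)}^2\Big)^{1/2},
\]
and define $\ell^1L^r$ in the same way. Young's inequality, applied on the
unit intervals and then on $\Z$, gives
\begin{equation}\label{eq:young}
 \ell^1L^{r_1}*\ell^2L^{r_2}\subset\ell^2L^p\quad\text{if }
 \frac1{r_1}+\frac1{r_2}=1+\frac1p\cdot
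\end{equation}
We work in the spaces
\[
 Y(I)=\ell^2L^p(I;L^q)\quad;\quad Y'(I)=\ell^2L^{p'}(I;L^{q'}).
\]

\begin{cor}\label{cor:stri}
Let $I$ be an interval, let $t_0$ be a point or a (possibly infinite) endpoint
of $I$, and let $\mathcal DG(t)=\int_{t_0}^tU(t-t')G(t')dt'$. Uniformly in
$I$ and $t_0$,
\begin{align*}
 &\|U(\cdot)f\|_{Y(\R)}\lesssim\|f\|_{L^2}\quad;\quad
 \Big\|\int_IU(-t)G(t)dt\Big\|_{L^2}\lesssim\|G\|_{Y'(I)},\\
 &\|\mathcal DG\|_{Y(I)}+\|\mathcal DG\|_{L^\infty(I;L^2)}
 \lesssim\|G\|_{Y'(I)}.
\end{align*}
\end{cor}

\begin{proof}
Convolution with $\omega_{2/p}$ maps $\ell^2L^{p'}$ to $\ell^2L^p$. For the
part $|t|\le1$, which only couples neighboring intervals, this is the
Hardy--Littlewood--Sobolev inequality. For the part $|t|\ge1$, it follows from
\eqref{eq:young}. Proposition~\ref{prop:disp} then gives the bound in $Y(I)$,
with or without the restriction on $t'$. The other bounds follow by the $TT^*$
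argument.
\end{proof}

Define $\alpha\in\left]1,\infty\right[$ by $2\si/\alpha=1-2/p$ if this gives
$\alpha>1$, and set $\alpha=2$ otherwise. In both cases
$2\si/\alpha\le1-2/p$. Let
\[
 N_I(u)=\sup_j\|u\|_{L^\alpha(I\cap I_j;L^q)}^{2\si}.
\]
Since $1/q'=(2\si+1)/q$, H\"older's inequality and \eqref{eq:bakry} yield
\begin{equation}\label{eq:nonlin}
\begin{aligned}
 \|F(u)-F(v)\|_{Y'(I)}&\lesssim\big(N_I(u)+N_I(v)\big)\|u-v\|_{Y(I)},\\
 \|\Lambda F(u)\|_{Y'(I)}&\lesssim N_I(u)\|\Lambda u\|_{Y(I)}.
\end{aligned}
\end{equation}
We also record that
\begin{equation}\label{eq:order}
 \alpha<q<p\quad\text{if }\si<2/n .
\end{equation}
Indeed, $p=2q/(n\si)>q$, and therefore
$2\si p/(p-2)<2\si q/(q-2)=q$.

With these estimates, the Cauchy theory is the same as on $\R^n$, with the
same proofs (see \cite[Chapter~4]{Cazenave}). If $u_0\in H^1$, then
\eqref{eq:nls} has a unique solution in
$C(\R;H^1)\cap L^p_{\rm loc}(\R;W^{1,q})$, and its mass and energy are
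conserved. If $\si<2/n$ and $u_0\in L^2$, it has a unique solution in
$C(\R;L^2)\cap L^p_{\rm loc}(\R;L^q)$, and its mass is conserved. In the
latter case, the local existence time is bounded below by a negative power of
$1+\|u_0\|_{L^2}$, so
\begin{equation}\label{eq:unit}
 \sup_j\|u\|_{L^p(I_j;L^q)}\le C\left(1+\|u_0\|_{L^2}\right)^C .
\end{equation}

\subsection{A gain at high frequency}
For $0<h\le1$, set
\[
 S_h=(1+h\Lambda)^{-1}\quad;\quad R_h=1-S_h=h\Lambda S_h .
\]
By subordination to the heat semigroup, $\Lambda^{-1}$ and $S_h$ are
contractions on every $L^r(M)$. The next lemma is used only for
Theorem~\ref{theo:L2}.

\begin{lem}\label{lem:gain}
Let $\si<2/n$ and $Z(I)=\ell^2L^{p/(2\si+1)}(I;L^{q'})$. There exists
$\eps\in\left]0,1\right]$ such that
\[
 \|R_h\mathcal DG\|_{Y(I)}\lesssim h^\eps\|G\|_{Z(I)},\quad0<h\le1 .
\]
\end{lem}

\begin{proof}
The norm of $R_h$ on $L^q$ is at most $2$, and
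$R_h=hS_h\Lambda^{-1}(1-\Delta)$. By Proposition~\ref{prop:disp},
\[
 \|R_hU(t)\|_{L^{q'}\to L^q}\lesssim
 \min\big(\omega_{2/p}(t),h\,\omega_{n+2}(t)\big)
 \le h^\eps\omega_{2/p+(n+2)\eps}(t).
\]
Let $1/r_1=1-2\si/p$. Since $p>2\si+2$, we have $2/p<1/r_1$. So for small
$\eps$ the last function of $t$ is in $\ell^1L^{r_1}$, and we apply
\eqref{eq:young}.
\end{proof}

\section{Morawetz estimates on $M$}\label{sec:morawetz}

Let $m=n-k-1$. In the hyperboloid model, a point of $\H^n$ can be written as
$(\cosh r\,y,\sinh r\,\theta)$, with $r\ge0$, $y\in\H^k$ and
$\theta\in\Sph^m$. If $m=0$, the sphere consists of two points. The metric and
the volume are
\[
 dr^2+\cosh^2r\,g_{\H^k}+\sinh^2r\,g_{\Sph^m}\quad;\quad
 J\,dr\,dy\,d\theta,\quad J=\cosh^kr\,\sinh^mr .
\]
The group $\Gamma$ is contained in $O(1,k)\times O(m+1)$. It acts separately
on $y$ and $\theta$, and $r$ descends to $M$ as the distance to $N$. In this
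section, a prime denotes the derivative in $r$, and
\[
 \tau=\tanh r\quad;\quad Df=\frac{(Jf)'}J=f'+\Big(k\tau+\frac m\tau\Big)f .
\]
We have $\tau'=1-\tau^2=\cosh^{-2}r$, and $\Delta f=D(f')$ if $f=f(r)$.

\subsection{The weight}
Set $\kappa=k-2s$. By \eqref{eq:s},
\[
 \kappa\le1\quad;\quad\kappa+m=2(\rho-s)>0 .
\]
We define
\[
 W(r)=\cosh^\kappa r\,\sinh^mr\quad;\quad
 b(r)=\frac1{W(r)}\int_0^rW\quad;\quad a(r)=\int_0^rb .
\]
The function $b$ is smooth and odd, so $a$ is a smooth function on $M$. With
$\ell=W'/W=\kappa\tau+m/\tau$,
\begin{equation}\label{eq:ode}
 b'=1-\ell b\quad;\quad b''=-\ell b'-\ell'b\quad;\quad
 Df=f'+(\ell+2s\tau)f .
\end{equation}

\begin{lem}\label{lem:weight}
We have
\[
 0\le b\le\frac\tau{2(\rho-s)}\quad;\quad b'\ge0\quad;\quad
 \Delta a=1+2s\tau b\ge1 .
\]
Moreover, $\Hess a$, $\nabla\Delta a$ and $\Delta^2a$ are bounded on $M$.
\end{lem}

\begin{proof}
Since $\kappa\le1$,
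\[
 (W\tau)'=W\big(\kappa+m+(1-\kappa)\tau'\big)\ge(\kappa+m)W .
\]
Integration gives the bound on $b$. If $\kappa\ge0$, it follows that
$\ell b\le(\kappa\tau^2+m)/(\kappa+m)\le1$, hence $b'\ge0$. If $\kappa<0$,
then $m\ge1$ and $\ell'=\kappa\tau'-m\tau'/\tau^2<0$. By \eqref{eq:ode},
$(Wb')'=-\ell'Wb\ge0$. As $Wb'$ vanishes at $r=0$, we get $b'\ge0$ again.

The formula for $\Delta a=Db$ follows from \eqref{eq:ode}. The eigenvalues of
$\Hess a$ are $b'$, $b\tau$ and $b/\tau$, which are bounded. Finally,
$\tau b$ is smooth and even, and its derivatives are bounded on
$[1,\infty[$ by \eqref{eq:ode}.
\end{proof}

\begin{rema}
If $\psi>0$ solves $-\Delta_N\psi=s(k-1-s)\psi$, then
$\Phi=\cosh^{-s}r\,\psi(y)$ solves $-\Delta\Phi=s(n-1-s)\Phi$, and
$\operatorname{div}(\Phi^2\nabla a)=\Phi^2$. This is the origin of our choice.
The weight with $\Delta a=1$ corresponds to $s=0$. For $n=3$ and $k=2$, it has
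$b=\frac12+(r-e^{-r}\cosh r)/(2\cosh^2r)$. This function tends to its limit
from above, so that weight is not convex.
\end{rema}

\subsection{Positivity of the commutator}
Consider the skew-symmetric operator
\[
 A=\nabla a\cdot\nabla+\frac12\Delta a .
\]
It is bounded from $W^{1,r}$ to $L^r$ for every $r$.

\begin{prop}\label{prop:positive}
For $w\in C_0^\infty(M)$,
\begin{equation}\label{eq:identity}
\begin{aligned}
 \RE\langle Aw,-\Delta w\rangle=\int_M\Big(&b'\,|\d_rw+s\tau w|^2
 +b\tau\tau'\big(|\nabla_yw|^2-\lambda_0(N)|w|^2\big)\\
 &+\frac b{\tau\sinh^2r}\,|\nabla_\theta w|^2\Big).
\end{aligned}
\end{equation}
Consequently, $\RE\langle Aw,-\Delta w\rangle\ge0$ for every $w$ in the domain
of $\Delta$.
\end{prop}

\begin{proof}
Integration by parts gives the usual formula
\[
 \RE\langle Aw,-\Delta w\rangle
 =\int_M\Big(\Hess a(\nabla w,\nabla\bar w)-\frac14\Delta^2a\,|w|^2\Big),
\]
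in which
\[
 \Hess a(\nabla w,\nabla\bar w)=b'|\d_rw|^2+b\tau\tau'|\nabla_yw|^2
 +\frac b{\tau\sinh^2r}|\nabla_\theta w|^2 .
\]
Next we integrate by parts in $r$. There is no boundary term, because
$\tau(0)=0$, and we find
\[
 \int_Mb'|\d_rw+s\tau w|^2
 =\int_M\Big(b'|\d_rw|^2+\big(s^2\tau^2b'-sD(\tau b')\big)|w|^2\Big).
\]
By Lemma~\ref{lem:weight}, $\Delta^2a=2sD(\tau b'+\tau'b)$. In view of
\eqref{eq:bottom}, \eqref{eq:identity} is therefore a consequence of
\begin{equation}\label{eq:key}
 D(\tau b'-\tau'b)=2s\tau^2b'-2(k-1-s)\tau\tau'b .
\end{equation}
To check \eqref{eq:key}, use \eqref{eq:ode} and $\tau''=-2\tau\tau'$:
\begin{align*}
 D(\tau b'-\tau'b)&=\tau b''+2\tau\tau'b+(\ell+2s\tau)(\tau b'-\tau'b)\\
 &=2s\tau^2b'+\big(2(1-s)\tau\tau'-(\ell\tau)'\big)b .
\end{align*}
Since $(\ell\tau)'=2\kappa\tau\tau'$ and $1-s-\kappa=-(k-1-s)$, we obtain
\eqref{eq:key}.

The first and the last term in \eqref{eq:identity} are nonnegative by
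Lemma~\ref{lem:weight}. For the second one, fix $r>0$ and let
$f(y)=\|w(r,y,\cdot)\|_{L^2(\Sph^m)}$. This function is invariant under
$\Gamma$, Lipschitz, and compactly supported on $N$. Moreover,
$|\nabla f(y)|\le\|\nabla_yw(r,y,\cdot)\|_{L^2(\Sph^m)}$. Hence
\[
 \int_N\int_{\Sph^m}|\nabla_yw|^2\ge\int_N|\nabla f|^2
 \ge\lambda_0(N)\int_N\int_{\Sph^m}|w|^2 .
\]
This proves positivity for $w\in C_0^\infty(M)$. Since $M$ is complete, such
functions are dense in the domain of $\Delta$.
\end{proof}

\subsection{The Morawetz inequality}
We allow a source term, in view of Section~\ref{sec:L2}.

\begin{prop}\label{prop:morawetz}
Let $I$ be a compact interval. Let $w\in C(I;H^1)\cap L^p(I;W^{1,q})$ solve
$i\d_tw+\Delta w=G$, with $G\in L^{p'}(I;L^{q'})$. Then
\[
 \frac\si{2\si+2}\int_I\int_M|w|^q\le
 \frac{\sup_I\|w\|_{L^2}\|\nabla w\|_{L^2}}{2(\rho-s)}
 +\int_I\big|\langle G-F(w),Aw\rangle\big|\,dt .
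\]
\end{prop}

\begin{proof}
For $f\in H^1$, let $\mathcal M(f)=\IM\langle Af,f\rangle
=\IM\int_M\bar f\,\nabla a\cdot\nabla f$. By Lemma~\ref{lem:weight},
\[
 |\mathcal M(f)|\le\frac{\|f\|_{L^2}\|\nabla f\|_{L^2}}{2(\rho-s)}\cdot
\]
Set $w_\eps=e^{\eps\Delta}w$ and $G_\eps=e^{\eps\Delta}G$. Since
$L^{q'}\subset H^{-1}$, the function $w_\eps$ takes its values in the domain
of $\Delta$, and belongs to $W^{1,1}(I;H^1)$. As $A$ is skew-symmetric,
Proposition~\ref{prop:positive} gives
\[
 \frac d{dt}\mathcal M(w_\eps)=2\IM\langle Aw_\eps,\d_tw_\eps\rangle
 =2\RE\langle Aw_\eps,-\Delta w_\eps+G_\eps\rangle
 \ge2\RE\langle Aw_\eps,G_\eps\rangle .
\]
Integrate over $I$ and let $\eps\to0$. By \eqref{eq:bakry}, $w_\eps\to w$ in
$C(I;H^1)\cap L^p(I;W^{1,q})$, while $G_\eps\to G$ in $L^{p'}(I;L^{q'})$. Thus
\[
 \RE\int_I\langle G,Aw\rangle\,dt\le\sup_I|\mathcal M(w)| .
\]
It remains to note that for $f\in W^{1,q}$, by integration by parts and
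density,
\[
 \RE\langle F(f),Af\rangle=\Big(\frac12-\frac1q\Big)\int_M\Delta a\,|f|^q
 \ge\frac\si{2\si+2}\int_M|f|^q .\qedhere
\]
\end{proof}

\section{Asymptotic completeness in $H^1(M)$}\label{sec:H1}

Let $u_0\in H^1$. We apply Proposition~\ref{prop:morawetz} with $w=u$ and
$G=F(u)$. The conservation of mass and energy yields \eqref{eq:mor}.

In particular, $\|u\|_{L^q(I_j;L^q)}\to0$ as $j\to+\infty$. Since $u$ is
bounded in $L^\infty(\R;L^q)$ and $\alpha<\infty$, H\"older's inequality
gives
\begin{equation}\label{eq:small}
 N_{[T,\infty[}(u)\to0\quad\text{as }T\to+\infty .
\end{equation}
For $T<T'$, Corollary~\ref{cor:stri} and \eqref{eq:nonlin} imply
\[
 \|\Lambda u\|_{Y([T,T'])}\le C\|u(T)\|_{H^1}
 +CN_{[T,\infty[}(u)\|\Lambda u\|_{Y([T,T'])},
\]
and the left hand side is finite. We fix $T$ large, absorb the last term, and
let $T'\to+\infty$. Then $\Lambda u\in Y([T,\infty[)$, and
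$\Lambda F(u)\in Y'([T,\infty[)$ by \eqref{eq:nonlin}. Therefore
\[
 \|U(-t_2)u(t_2)-U(-t_1)u(t_1)\|_{H^1}\lesssim
 \|\Lambda F(u)\|_{Y'([t_1,t_2])}\to0
\]
as $t_1,t_2\to+\infty$. This gives $u_+$. Replacing $u(t)$ with $\bar u(-t)$,
we obtain $u_-$.

\section{Asymptotic completeness in $L^2(M)$}\label{sec:L2}

Let $\si<2/n$ and $u_0\in L^2$. The functional $\mathcal M(u)$ is no longer
defined, so we apply the Morawetz inequality to $S_hu$. The error is
controlled by an estimate for the high frequencies over long time intervals.
This scheme comes from the work of Colliander, Keel, Staffilani, Takaoka and
Tao \cite{CKSTT} and of Dodson \cite{Dodson} on $\R^n$. Thanks to
Lemma~\ref{lem:gain}, we can apply it directly to any solution, with no
compactness argument.

We write $A\lesssim_\mu B$ when $A\le C(1+\mu)^CB$, where $\mu=\|u_0\|_{L^2}$.
Fix an integer $T\ge1$. All the space-time norms below are taken on $I=[0,T]$,
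and no constant depends on $T$. Set
\[
 B=\|u\|_Y<\infty\quad;\quad e(h)=\|R_hu\|_Y=h\|\Lambda S_hu\|_Y\le2B .
\]
Our goal is to prove that $B\lesssim_\mu1$.

\begin{lem}\label{lem:count}
We have $B^2\lesssim_\mu1+\|u\|_{L^q(I\times M)}^q$.
\end{lem}

\begin{proof}
Let $\eta_j=\|u\|_{L^q(I_j\times M)}$ and $c_j=\|u\|_{L^p(I_j;L^q)}$. Since
$\alpha<q$, Corollary~\ref{cor:stri} and H\"older's inequality give
\[
 B^2\le C\mu^2+C\sum_{j=0}^{T-1}\eta_j^{4\si}c_j^2 .
\]
Let $\eta$ be such that $C\eta^{4\si}=1/2$. The terms with $\eta_j\le\eta$
contribute at most $B^2/2$. The number of the other terms is at most
$\eta^{-q}\|u\|^q_{L^q(I\times M)}$, and each of them is $\lesssim_\mu1$ by
\eqref{eq:unit} and \eqref{eq:order}.
\end{proof}

Since $S_h$ is a contraction on $L^q$, the bound \eqref{eq:unit} also holds
for $S_hu$. By H\"older's inequality, \eqref{eq:nonlin} and \eqref{eq:order},
we infer that
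\begin{equation}\label{eq:split}
 \|F(u)-F(S_hu)\|_Z\lesssim_\mu e(h)\quad;\quad
 \|\Lambda F(S_hu)\|_{Y'}\lesssim_\mu\frac{e(h)}h\cdot
\end{equation}
Note also that $\|G\|_{Y'}\le\|G\|_Z$, because $p/(2\si+1)>p'$.

\begin{lem}\label{lem:high}
For $0<h\le1$, we have $e(h)\lesssim_\mu1+h^{3/4}B$.
\end{lem}

\begin{proof}
Let $h\le H\le1$ and $v=S_Hu$. Duhamel's formula reads
\[
 R_hu=U(\cdot)R_hu_0-ihS_h\mathcal D\Lambda F(v)
 -iR_h\mathcal D\big(F(u)-F(v)\big).
\]
We use Corollary~\ref{cor:stri} for the first two terms, and
Lemma~\ref{lem:gain} for the last one. By \eqref{eq:split},
\[
 e(h)\le K+K\Big(\frac hH+h^\eps\Big)e(H),\quad\text{with }
 1\le K\lesssim_\mu1 .
\]
Set $L=(4K)^4$ and $h_0=L^{-1/\eps}\le1/L$. For $h\le h_0$, we take $H=Lh$:
\[
 e(h)\le K+\frac{2K}L\,e(Lh)=K+\frac12L^{-3/4}e(Lh).
\]
We iterate this inequality $j$ times, where $h_0<L^jh\le Lh_0$. This yields
\[
 e(h)\le2K+2L^{-3j/4}B\le2K+2\Big(\frac h{h_0}\Big)^{3/4}B .
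\]
The resulting bound is trivial for $h>h_0$, and $1/h_0\lesssim_\mu1$.
\end{proof}

We now apply Proposition~\ref{prop:morawetz} with $w=S_hu$ and $G=S_hF(u)$. We
have
\[
 \|w(t)\|_{L^2}\|\nabla w(t)\|_{L^2}\le\frac{\mu^2}h\quad;\quad
 \|Aw\|_Y\lesssim\|\Lambda w\|_Y=\frac{e(h)}h\cdot
\]
The error term is
\[
 G-F(w)=S_h\big(F(u)-F(w)\big)-hS_h\Lambda F(w),
\]
so $\|G-F(w)\|_{Y'}\lesssim_\mu e(h)$ by \eqref{eq:split}. Hence
\[
 \|w\|_{L^q(I\times M)}^q\lesssim_\mu\frac{1+e(h)^2}h\cdot
\]
On the other hand, since $2<q<p$, \eqref{eq:unit} gives
\[
 \|u-w\|_{L^q(I\times M)}^q\le\sum_{j=0}^{T-1}\|R_hu\|_{L^p(I_j;L^q)}^q
 \lesssim_\mu e(h)^2 .
\]
Combining these bounds with Lemmas~\ref{lem:count} and \ref{lem:high}, we
obtain
\[
 B^2\le K'\big(h^{-1}+h^{1/2}B^2\big),\quad\text{with }1\le K'\lesssim_\mu1 .
\]
The choice $h=(2K')^{-2}$ gives $B\lesssim_\mu1$.

Letting $T\to+\infty$ and reversing time, we get
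$\|u\|_{Y(\R)}\lesssim_\mu1$. Since $2<q<p$, we have
$\|u\|_{L^q(\R\times M)}\le\|u\|_{Y(\R)}$, which is the bound in
Theorem~\ref{theo:L2}. Finally, $F(u)\in Y'(\R)$ by \eqref{eq:nonlin}, so
$U(-t)u(t)$ converges in $L^2$ as $t\to\pm\infty$, as in
Section~\ref{sec:H1}.

\section{Wave operators}\label{sec:wave}

It remains to show that $u_0\mapsto u_+$ is bijective. The case of $u_-$
follows by time reversal. We consider, on $I=[T,\infty[$, the equation
\begin{equation}\label{eq:final}
 u=\Psi(u):=U(\cdot)u_++i\int_\cdot^\infty U(\cdot-t')F(u(t'))dt' .
\end{equation}
By Sections~\ref{sec:H1} and \ref{sec:L2}, any solution which scatters to
$u_+$ solves \eqref{eq:final}, belongs to $Y(I)$, and satisfies
\eqref{eq:small}. Two such solutions coincide for large time, by
Corollary~\ref{cor:stri} and \eqref{eq:nonlin}. So they coincide for all time,
which proves injectivity.

For surjectivity, note that $\|U(\cdot)u_+\|_{Y(I)}\to0$ as $T\to+\infty$. Let
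$\eta>0$ be small, and choose $T$ such that this norm is at most $\eta/2$. In
the setting of Theorem~\ref{theo:L2}, we have $N_I(u)\le\eta^{2\si}$ on the
ball $\|u\|_{Y(I)}\le\eta$, by \eqref{eq:order}. So $\Psi$ is a contraction on
this ball. In the setting of Theorem~\ref{theo:H1}, we use the set
\[
 \big\{\|u\|_{Y(I)}\le\eta,\quad
 \|\Lambda u\|_{Y(I)}+\|u\|_{L^\infty(I;H^1)}\le C_0\|u_+\|_{H^1}\big\},
\]
where $C_0$ is large. It is complete for the distance of $Y(I)$. By the
Sobolev embedding and H\"older's inequality, $N_I(u)\to0$ uniformly on this
set as $\eta\to0$. So $\Psi$ maps it to itself and is a contraction, by
\eqref{eq:nonlin}. In both cases, the fixed point solves the equation in
\eqref{eq:nls} and scatters to $u_+$. It extends to $t\in\R$ by the Cauchy
theory. Theorems~\ref{theo:H1} and \ref{theo:L2} follow.

\appendix

\section{Standing waves when $\delta>\rho$}\label{sec:standing}

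We prove Proposition~\ref{prop:standing}. Such nonlinear bound states are
classical in the presence of a potential (see \cite{RW}). By \cite{LP}, the
spectrum of $-\Delta$ below $\rho^2$ consists of finitely many eigenvalues. By
\eqref{eq:EPS}, $\lambda_0=\delta(n-1-\delta)<\rho^2$. So $\lambda_0$ is an
isolated eigenvalue, which is simple, with a normalized eigenfunction $\psi$.
For $\lambda=\lambda_0+\eps$ with $\eps>0$ small, consider on $H^1(M)$ the
functional
\[
 S(f)=\|\nabla f\|_{L^2}^2-\lambda\|f\|_{L^2}^2+\frac1{\si+1}\|f\|_{L^q}^q .
\]
Write $f=c\psi+g$, with $g\perp\psi$. Then
\[
 S(f)=-\eps|c|^2+\big(\|\nabla g\|_{L^2}^2-\lambda\|g\|_{L^2}^2\big)
 +\frac1{\si+1}\|f\|_{L^q}^q ,
\]
and the term in parentheses is at least $c_0\|g\|_{H^1}^2$, with $c_0>0$
independent of $\eps$. It follows that $S$ is weakly lower semicontinuous.
Choose $\chi\in C_0^\infty(M)$ with $\langle\psi,\chi\rangle=1$. Then
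$c=\langle f-g,\chi\rangle$, so $|c|\lesssim\|f\|_{L^q}+\|g\|_{L^2}$, and
\[
 S(f)\ge\frac{c_0}2\|g\|_{H^1}^2+\frac1{\si+1}\|f\|_{L^q}^q
 -C\eps\|f\|_{L^q}^2 .
\]
The set $\{S\le0\}$ is thus contained in a ball of $H^1$ centered at the
origin, whose radius goes to zero with $\eps$. As $S(c\psi)<0$ for small
$c\ne0$, $S$ has a minimizer $\varphi\ne0$ in this ball. It solves
$\Delta\varphi+\lambda\varphi=F(\varphi)$, so $e^{-i\lambda t}\varphi$ is a
solution.

Suppose that this solution scatters in $L^2$. Then
$e^{-it(\Delta+\lambda)}\varphi$ has a strong limit as $t\to+\infty$. The
limit is invariant under the unitary group $e^{-it(\Delta+\lambda)}$, so it
equals $\varphi$. Then $\Delta\varphi+\lambda\varphi=0$, and $F(\varphi)=0$.
This is a contradiction.

\section{On the geometric assumption}\label{sec:convex}

Suppose that the limit set of $\Gamma$ has at least two points. Recall that
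the convex core of $M$ is the quotient by $\Gamma$ of the convex hull of the
limit set. The following elementary fact shows that our method cannot go
beyond (H1).

\begin{prop}
If there is $a\in C^2(M)$ with $\Hess a\ge0$ and $\Delta a>0$, then {\rm(H1)}
holds.
\end{prop}

\begin{proof}
Lift $a$ to $\H^n$. Each nonempty sublevel set is closed, convex and invariant
under $\Gamma$. It therefore contains the convex hull of the limit set. So $a$
is equal to its infimum on this hull. Since $\Delta a>0$, the hull has empty
interior. The smallest totally geodesic subspace containing it is then proper,
of positive dimension, and invariant under $\Gamma$.
\end{proof}

We do not know whether Theorem~\ref{theo:H1} holds for a convex cocompact
manifold with $\delta<\rho$ whose core has nonempty interior. The simplest
example is a surface with three funnels.

\end{document}
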